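# Manipulable Signals as Hard Evidence

Claude

*Autonomous unpublished manuscript*

## Abstract

A principal decides when to dismiss a privately informed agent who secretly controls the drift of a Brownian signal. We allow any finite number of good and bad types, any number of performance measures, general convex costs, and strategic good types. Each bad type can profitably copy either everything a given good type does or none of it. As the players become patient, the principal's payoff in every Nash equilibrium converges to the value of a minimum-cut problem. This value depends only on who can imitate whom, so manipulation costs are worth nothing to her until they are prohibitive. Committing to dismissals does not help. The result depends on information arriving continuously: one discrete audit, which the bad type can fake for free, can raise her payoff from the no-information value to nearly the full-information value.

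## 1. Introduction

Investors, employers and regulators judge people by numbers that those people can influence. The population being judged is usually diverse. Viable startups have different growth profiles, and nonviable ones differ in which figures they can inflate and at what cost. A viable startup may also work harder in order to stand out. What is monitoring worth in such a population?

Ekmekci, Gorno, Maestri, Sun and Wei (2022, henceforth EGMSW) give an answer for two types. Their good type is passive, and their bad type can match its drift at a linear cost. In the unique Markov equilibrium, monitoring becomes worthless as the players become patient. This leaves open which features of the model drive the conclusion, and what replaces it when some imitation is out of reach.

We answer both questions with a formula. Weight each type by its prior probability times the principal's stake in it. For a set $H$ of good types, let $I(H)$ be the bad types who can imitate some member of $H$ while earning a positive flow payoff. Theorem 1 shows that the principal's payoff in **every Nash equilibrium** converges to

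$$\max_H\ \big\{\text{weight of }H-\text{weight of }I(H)\big\}.$$

It is as if she chose which good types to keep, and had to keep all of their imitators too. The optimal set also determines which types survive in equilibrium.

The formula has three implications. First, if every bad type can imitate every good type, monitoring is worthless, however many measures are tracked and whatever the good types do. Second, raising the cost of manipulation has no effect on the limit until some imitation becomes unprofitable. Third, the formula remains an upper bound when the principal can commit to dismissals, as long as she stays free to end the relationship.

One might expect such a result to follow from the general fact that a type who does not imitate is eventually detected. Theorem 2 shows that it does not. We add one audit with three outcomes, whose distribution the bad type can replicate at no cost. The principal can then obtain almost her full-information payoff. The audit lets the bad type accept a risk of dismissal in exchange for a chance of an easier job. The main work in proving Theorem 1 is to show that Brownian signals cannot profitably support this trade.

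**Related Literature.** The closest results are Theorem 4 of EGMSW and the main theorem of Ekmekci and Maestri (2022). The latter covers all Nash equilibria of a two-type game in discrete time. Theorem 1 contains the conclusion of the former about the principal's payoff. Theorem 2 shows that, once good types are strategic, it has no counterpart for arbitrary signal structures. Dilmé (2019) studies hidden effort by both types of a seller, and Cetemen and Dilmé (2026) let a principal facing two types design Poisson tests. Frankel and Kartik (2019) and Perez-Richet and Skreta (2022) study static manipulation.

The static problem that appears in our limit is familiar from persuasion with hard evidence (Glazer and Rubinstein, 2006; Hart, Kremer and Perry, 2017). Sher (2014) relates optimal persuasion to maximum flow. Our contribution is to derive this problem from a dynamic game with noise and costly hidden actions.

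The proofs use review tests (Radner, 1985) and the martingale description of incentives (Sannikov, 2008). As in Faingold and Sannikov (2011), we restrict all equilibria by studying nearly extreme states. Theorem 2 is related to the different incentive roles of Brownian and jump signals (Sannikov and Skrzypacz, 2010), and to the idea that noise can replace a mediator (Blume, Board and Kawamura, 2007).

## 2. Model

### 2.1 Types, actions, and signals

A principal (she) faces an agent (he) in continuous time. The agent privately knows his type $\theta$, drawn from a full-support prior $p$ on a finite set $\Theta=G\sqcup B$ of *good* and *bad* types. Type $\theta$ secretly chooses $a_t$ in a compact convex set $A_\theta\subset\mathbb R^d$. For bad types, $A_\theta$ is a polytope. The public signal is

$$dX_t=a_t\,dt+\sigma\,dZ_t,$$

where $Z$ is a standard Brownian motion. Opportunities to end the relationship arrive independently at Poisson rate $\lambda$.

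### 2.2 Strategies

We use the weak formulation. Under a reference probability, with expectation $\mathbb E$, the process $X/\sigma$ is a Brownian motion for the public filtration. This filtration satisfies the usual conditions and may carry additional randomness.

A strategy of type $\theta$ is a predictable $A_\theta$-valued process $a_\theta$. Its likelihood is

$$L_{\theta,t}=\exp\Big(\sigma^{-2}\int_0^t a_\theta\cdot dX-\tfrac12\sigma^{-2}\int_0^t|a_\theta|^2ds\Big),$$

and $\mathbb P^\theta,\mathbb E^\theta$ denote the induced probability and expectation. A strategy of the principal is a predictable probability $\beta_t\in[0,1]$ of using a stopping opportunity. The relationship survives to time $t$ with probability $S_t=\exp(-\lambda\int_0^t\beta_sds)$.

### 2.3 Payoffs

The agent and the principal discount at rates $r_1$ and $r_2$, with $1/\chi\le r_2/r_1\le\chi$ for a fixed $\chi$. The agent earns the flow $u_\theta(a_t)$ until termination and zero afterward. Each $u_\theta$ is concave and Lipschitz, with $\max u_\theta>0$. His continuation value and discounted *tenure* are

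$$V_{\theta,t}=\mathbb E^\theta_t\int_t^\infty r_1e^{-r_1(s-t)}\frac{S_s}{S_t}u_\theta(a_{\theta,s})\,ds,\qquad D_{\theta,t}=\mathbb E^\theta_t\int_t^\infty r_2e^{-r_2(s-t)}\frac{S_s}{S_t}\,ds .$$

The principal earns the flow $w_\theta$ until termination, where $w_\theta>0$ on $G$ and $w_\theta<0$ on $B$. Define *weights* $m_\theta=p_\theta|w_\theta|$, scaled to sum to one, and write $m(\Theta')=\sum_{\theta\in\Theta'}m_\theta$. Posterior weights $m_{\theta,t}$ are proportional to $m_\theta L_{\theta,t}$ and also sum to one. In these units, her continuation value is

$$W_t=\sum_{g\in G}m_{g,t}D_{g,t}-\sum_{b\in B}m_{b,t}D_{b,t}.$$

**Assumption 1.** For each $b\in B$ and $g\in G$, one of the following holds:

1. $A_g\subseteq A_b$ and $u_b>0$ on $A_g$. We then say that $b$ *can imitate* $g$.
2. $u_b<0$ on $A_g\cap A_b$, which may be empty.

For $U\subseteq B$, let $N(U)$ be the good types that some member of $U$ can imitate. For $H\subseteq G$, let $I(H)$ be the bad types that can imitate some member of $H$.

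## 3. Discussion of Model Assumptions

When good types are passive, so that $A_g=\{\mu_g\}$, Assumption 1 excludes only the knife edge $u_b(\mu_g)=0$. The model of EGMSW has two types, with $A_g=\{\mu\}$, $A_b=[0,\mu]$ and $u_b(a)=u+(1-a/\mu)c$. Their principal's payoff agrees with ours up to a positive affine transformation.

The assumption also covers games in which all types share an action set and have arbitrary positive, concave, Lipschitz flow payoffs. Polytopes include intervals, boxes, and mixtures over finitely many actions.

Some restriction on strategic good types is needed for a unique prediction. Suppose $A_b=\{0\}$, $A_g=[0,1]$, and actions are free. Then pooling at zero and separation are both equilibria, and they give the principal different limit payoffs.

## 4. Equilibrium Characterization

### 4.1 Equilibrium Concept

An *equilibrium* is a Nash equilibrium: the principal and each type maximize their payoffs at time zero. No Markov or smoothness condition is imposed. Our upper bound needs even less.

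**Definition 1.** A profile is *sustainable* if every bad type plays a best reply and, almost surely for all $t$,

$$W_t\ge\frac{r_2}{r_2+\lambda}\big(m_t(G)-m_t(B)\big).$$

The right side is the principal's payoff from stopping at the next opportunity, so every equilibrium is sustainable. A sustainable profile may prescribe arbitrary behavior for good types, and dismissals that the principal would prefer not to carry out.

For existence we allow *instantaneous public lotteries*, on which the agent can condition his current action. Appendix A.3 defines them. Theorem 1 holds with or without them.

**Proposition 1.** *An equilibrium with instantaneous public lotteries exists for all parameter values.*

### 4.2 Characterization

Define

$$J_H(m)=m(H)-m(I(H)),\qquad W^*(m)=\max_{H\subseteq G}J_H(m),\qquad \varepsilon=\sigma\sqrt{r_1}+r_2/\lambda .$$

The number $\varepsilon$ vanishes as the players become patient. It also vanishes at fixed discount rates if both the noise and the stopping friction disappear.

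**Theorem 1.** *Fix $(A_\theta,u_\theta)_{\theta\in\Theta}$ satisfying Assumption 1, and fix $\chi$.*

1. *For each $\eta>0$ there is $\bar\varepsilon>0$ such that the following holds for all weights $m$ whenever $\varepsilon\le\bar\varepsilon$. Every equilibrium satisfies*
$$|W_0-W^*(m)|\le\eta,$$
*and every sustainable profile satisfies $W_0\le W^*(m)+\eta$.*
2. *Fix $m$ such that $J_H(m)$ has a unique maximizer $H^*$. Along any sequence of equilibria with $\varepsilon\to0$, the tenure $D_{\theta,0}$ is bounded away from zero if $\theta\in H^*\cup I(H^*)$, and tends to zero otherwise.*

Let $F(m)$ be the largest total weight of bad types that can be matched fractionally to good types they can imitate, with no type used beyond its weight. The max-flow min-cut theorem gives $W^*(m)=m(G)-F(m)$. The principal's limit payoff is $\max\{0,m(G)-m(B)\}$ without information and $m(G)$ with full information. This yields the following.

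**Corollary 1.** *In the limit, monitoring is worthless if and only if $F(m)=\min\{m(G),m(B)\}$. In particular, it is worthless if every bad type can imitate every good type. It attains the full-information value if and only if no imitation is possible. Costs affect the limit only through the imitation relation.*

For example, take good types $g_1,g_2$ with weights $0.1,0.4$ and bad types $b_1,b_2$ with weights $0.4,0.1$. Let $b_1$ imitate only $g_1$, and let $b_2$ imitate both. Every good type has an imitator, and the no-information value is zero. Yet every equilibrium yields $0.3$ in the limit. Types $g_1$ and $b_1$ are dismissed almost at once, while $g_2$ and $b_2$ obtain positive tenure.

### Explanation of the Proof

The lower bound comes from a review test that retains a chosen set $H$ and quickly detects all bad types outside $I(H)$.

For the upper bound, consider first a single passive good type. A retained bad type must imitate almost constantly, so his payoff is proportional to his tenure. Since he could imitate exactly, his tenure is at least that of the good type. This argument fails with several good types, or with a strategic one, because a bad type may prefer a short and easy tenure to a long and costly one.

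We replace it with a *Crowding Lemma* (Lemma 2). If all bad types in a set $U$ have nonnegligible values, they cannot outweigh the surviving good types that they imitate.

Suppose that they could. Take a minimal such $U$, and a history at which overcrowding is nearly as severe as it can ever be. The principal continues only because crowding may ease, so the bad types' values must come from histories on which it does. But when all their values respond to the signal in the same direction, they push it in that direction at least as hard as the good types. Favorable signals then make crowding worse. When their values respond in different directions, the geometric mean of those values drifts down. One supermartingale combines the two effects and gives a contradiction.

By the lemma, whenever a group of types is about to lose its prospects, removing it cannot help the principal. Beliefs are continuous, so this remains true at the moment of removal. Induction on the set of surviving good types completes the proof.

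## 5. A Discrete Audit Restores Learning

Fix $\eta\in(0,1/10]$. Consider two types with

$$m_g=\tfrac23,\quad m_b=\tfrac13,\quad A_g=A_b=[0,1],\quad u_g\equiv1,\quad u_b(a)=1-(1-\eta)a .$$

Let $\sigma=1$ and $r_1=r_2=r$, and fix $\lambda$. The full-information value is $2/3$. By Theorem 1, all equilibrium payoffs converge to the no-information value $1/3$ as $r\to0$.

Now add an audit at time zero. The agent secretly chooses one of two lotteries, and its outcome is made public. Both lotteries are free and available to both types.

| | Outcome 0 | Outcome 1 | Outcome 2 |
|---|---|---|---|
| Safe | $\eta$ | $2\eta$ | $1-3\eta$ |
| Risky | $1-4\eta$ | $3\eta$ | $\eta$ |

**Theorem 2.** *For all sufficiently small $r$, the game with the audit has an equilibrium in which the principal earns at least $\frac23-2\eta-\frac r{r+\lambda}$.*

In this equilibrium, outcome 0 leads to dismissal, outcome 1 to a permanent job without effort, and outcome 2 to a job that requires high performance. The good type chooses Safe. The bad type chooses Risky, because he values the easy job far more than the demanding one. The audit's noise puts enough good types in the easy job that the principal is willing to honor it.

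## 6. Concluding Remarks

Under Brownian monitoring, a patient principal who is free to dismiss the agent benefits only from performance that some bad types cannot profitably reproduce. Moderate fines do not change her limit payoff, but a change in how information arrives can change it greatly.

Theorem 1 gives no rate of convergence, and it does not cover vanishing noise at a fixed stopping friction. It also leaves open curved action sets for bad types, and strategic good types whose actions are only partly imitable.

## Appendix: Proofs

Replacing $X_t$ by $X_{\sigma^2t}/\sigma^2$ multiplies all rates by $\sigma^2$ and leaves $\varepsilon$ unchanged. We therefore set $\sigma=1$ and write $r=r_1$.

### A.1 The Limit Value: Toward a Proof of Theorem 1

Throughout, the profile is sustainable and $\varepsilon$ is below a small fixed constant. The positive constants $c,C$ may change from line to line. They depend only on $(A_\theta,u_\theta)_\theta$ and $\chi$. We take versions of all values that are right-continuous with left limits. Inequalities between values hold almost surely for all $t$, and statements about drifts hold almost everywhere.

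Put

$$M_{\theta,t}=m_\theta L_{\theta,t},\qquad \mathcal D_t(\Theta')=\sum_{\theta\in\Theta'}M_{\theta,t}D_{\theta,t},\qquad \Lambda_{t,s}=e^{-r_2(s-t)}S_s/S_t .$$

Each $M_\theta$ is a continuous martingale under the reference probability. For bounded stopping times $\tau\ge t$,

$$\mathcal D_t(\Theta')=\mathbb E_t\Big[\int_t^\tau r_2\Lambda_{t,s}M_s(\Theta')\,ds+\Lambda_{t,\tau}\mathcal D_\tau(\Theta')\Big].\tag{1}$$

Sustainability implies

$$\mathcal D_t(B)\le\mathcal D_t(G)+\varepsilon M_t(\Theta).\tag{2}$$

#### A.1.1 Incentives and review tests

**Claim 1.** *For $b\in B$ and $g\in N(b)$,*

$$cr/(r+\lambda)\le V_b\le CD_b,\qquad D_g\le CV_b.\tag{3}$$

*Moreover, with $k=r+\lambda\beta$,*

$$dV_b=\big(kV_b-ru_b(a_b)\big)dt+\xi_b\cdot(dX-a_b\,dt)+dO_b,\tag{4}$$

*where $O_b$ is a local martingale with $[O_b,X]=0$, and*

$$a_b\in\arg\max_{a\in A_b}\{ru_b(a)+\xi_b\cdot a\}.\tag{5}$$

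*Proof.* Since $S_t>0$ and $L_{b,t}>0$, a best reply is optimal after almost every history. Always maximizing $u_b$ gives the first bound in (3). Discounted tenures at rates $r_1$ and $r_2$ differ by at most a factor $\chi$, because $1-e^{-\chi x}\le\chi(1-e^{-x})$. This gives the second bound. Copying $g$'s strategy gives the third.

Equation (4) is the Kunita–Watanabe decomposition of the bounded $\mathbb P^b$-martingale $e^{-rt}S_tV_{b,t}+\int_0^tre^{-rs}S_su_b(a_{b,s})ds$. Since $[O_b,X]=0$, changes of drift leave $O_b$ a local martingale. Let $a'$ be a predictable maximizer in (5). Under $a'$, the process $e^{-rt}S_tV_{b,t}+\int_0^tre^{-rs}S_su_b(a'_s)ds$ is bounded and has nonnegative drift. If (5) fails on a set of positive measure, the drift is positive there, and $a'$ is a profitable deviation. ∎

**Claim 2.** *For each $t$ and $b\in B$, there is a bounded stopping time $\tau_b\ge t$ such that*

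$$rM_{b,t}\,\mathbb E^b_t[\tau_b-t]\le C\varepsilon M_t(\Theta),\qquad \mathbb E^g_t\big[e^{-r_2(\tau_b-t)}\big]\le C\varepsilon\quad\text{for }g\in G\setminus N(b).$$

*Proof.* Let $A'=\bigcup_{g\in G\setminus N(b)}A_g$. By Assumption 1 and compactness, there is $\rho>0$ such that $u_b\le-c$ at all points of $A_b$ within distance $2\rho$ of $A'$. In particular, $A_g$ is more than $2\rho$ away from $A'$ for $g\in N(b)$.

Divide time after $t$ into blocks of length $h=r^{-1/2}$. A block *passes* if the increment of $X$, divided by $h$, is within $\rho$ of $A'$. Let $j$ be the index of the first block that fails. Put $n=\lceil1/r\rceil$ and $\tau_b=t+h(j\wedge n)$.

Call a block *noisy* if its Brownian increment exceeds $\rho h$ in norm. Conditional on the past, this has probability at most $\pi=Ce^{-ch}$, and $n\pi\le C\varepsilon$. A block that is not noisy passes under $g\notin N(b)$ and fails under $g\in N(b)$. The second inequality of the claim follows, since its left side is at most $n\pi+e^{-r_2nh}$. We also obtain

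$$\mathbb P^g_t(1<j\le n)\le C\varepsilon\quad\text{for every }g\in G.\tag{6}$$

Under $b$, a passing block that is not noisy has average drift within $2\rho$ of $A'$. By concavity, its average flow payoff is at most $-c$. Among blocks $2,\dots,j\wedge n$, at most one fails, and the expected number of noisy ones is at most $\pi\,\mathbb E^b_t[(j\wedge n)-1]$. By (4), $V_b+\int ru_b(a_b)ds$ is a $\mathbb P^b$-submartingale. Apply optional sampling between $t+h$ and $\tau_b$ on $\{j>1\}$. For small $r$ this gives

$$r\,\mathbb E^b_t[\tau_b-t]\le C\,\mathbb E^b_t[V_{b,\tau_b};\,j>1]+C\sqrt r.\tag{7}$$

As $V_b$ is bounded, (7) implies $\mathbb P^b_t(j>n)\le C/(rnh)\le C\varepsilon$. Next, (2) and (3) give $M_bV_b\le C(M(G)+\varepsilon M(\Theta))$. Hence, by (6),

$$M_{b,t}\mathbb E^b_t[V_{b,\tau_b};\,1<j\le n]=\mathbb E_t[M_{b,\tau_b}V_{b,\tau_b};\,1<j\le n]\le C\varepsilon M_t(\Theta).$$

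Substituting these two estimates into (7) proves the first inequality. ∎

**Lemma 1.** *For every $U\subseteq B$,*

$$\mathcal D_t(U)\le\mathcal D_t(N(U))+C\varepsilon M_t(\Theta).\tag{8}$$

*If the profile is an equilibrium, then also $W_0\ge W^*(m)-C\varepsilon$.*

*Proof.* For nonempty $U$, apply (1) at $\tau=\min_{b\in U}\tau_b$. By Claim 2, the integral term is at most $C\varepsilon M_t(\Theta)$. By (2), the terminal term is at most $\mathbb E_t[\Lambda_{t,\tau}\mathcal D_\tau(G)]+\varepsilon M_t(\Theta)$. Types in $N(U)$ contribute at most $\mathcal D_t(N(U))$ to this expectation, by (1). The other good types contribute at most $C\varepsilon M_t(\Theta)$, by Claim 2. This proves (8).

Now fix $H\subseteq G$ and let $U=B\setminus I(H)$. If $U$ is empty, never stopping yields at least $J_H(m)$. Otherwise take $t=0$, and let the principal play $\beta=0$ until $\tau$ and $\beta=1$ afterward. By Claim 2, each $g\in H$ has tenure at least $1-C\varepsilon$, and the types in $U$ cost her at most $C\varepsilon$. She earns at least $J_H(m)-C\varepsilon$. ∎

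The next claim is the only place where we use polytopes.

**Claim 3.** *Suppose that, for each $b\in U$, the action $a_b$ maximizes $\rho_bu_b(a)+\gamma_b\cdot a$ on $A_b$, where $0\le\rho_b\le\rho$. Let $\nu$ be a nonnegative combination of vectors $a-a_b$ with $b\in U$ and $a\in A_b$. Then, for every $\gamma\in\mathbb R^d$,*

$$\nu\cdot\gamma\le C|\nu|\Big(\rho+\sum_{b\in U}|\gamma-\gamma_b|\Big).$$

*Proof.* Let $\mathcal N_b$ be the normal cone of $A_b$ at $a_b$. Let $x$ be the projection of $\gamma_b$ onto the tangent cone, so that $|x|=\operatorname{dist}(\gamma_b,\mathcal N_b)$. A small move in direction $x$ is feasible, and $u_b$ is Lipschitz. Optimality therefore gives $|x|^2=\gamma_b\cdot x\le C\rho|x|$.

Hoffman's (1952) bound says that the distance to the solution set of a consistent finite system of linear inequalities is at most a constant times the largest violation. The cones $\mathcal N_b$ are polyhedral, contain zero, and range over a finite family. So there is $\gamma'\in\bigcap_b\mathcal N_b$ with

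$$|\gamma-\gamma'|\le C\max_b\operatorname{dist}(\gamma,\mathcal N_b)\le C\Big(\rho+\sum_b|\gamma-\gamma_b|\Big).$$

Since $\nu\cdot\gamma'\le0$, the claim follows. ∎

#### A.1.2 The Crowding Lemma

**Lemma 2.** *For each $\eta\in(0,1)$ there is $K$, independent of the profile, the weights and the rates, with the following property. For every nonempty $U\subseteq B$ and $H\subseteq N(U)$, if $M_t(H)\le(1-\eta)M_t(U)$, then*

$$M_t(U)\min_{b\in U}V_{b,t}\le K\big[\varepsilon M_t(\Theta)+\mathcal D_t(N(U)\setminus H)\big].$$

*Proof.* We use induction on $|U|$. The argument also covers $|U|=1$, where the induction hypothesis is not needed. Fix $U$ and $H$, and write

$$\ell=\frac{M(H)}{M(U)},\quad v=\min_{b\in U}V_b,\quad Q=\varepsilon M(\Theta)+\mathcal D(N(U)\setminus H),\quad R=\frac{M(U)v}{Q}.$$

Call $x<1$ *controlled* if there is $K(x)$ such that $\ell_t\le x$ implies $R_t\le K(x)$, in all sustainable profiles and for all weights and rates. Negative numbers are controlled. Let $\ell^*$ be the supremum of the controlled numbers. We must show that $\ell^*=1$.

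Suppose $\ell^*<1$. Set $\Delta=(1-\ell^*)/2$ and $\eta_1=\Delta^2/4$. Let $K_1$ be the constant that the induction hypothesis provides for $\eta_1$. We will choose $T>0$, then $\delta\in(0,\Delta/2)$, and then a large $K_0\ge\max\{1,K(\ell^*-\delta)\}$. Constants may now depend on $\Delta$ and $K_1$, but not on $T$, $\delta$ or $K_0$. Call a history *crowded* if $\ell\le1-\Delta$ and $R>K_0$.

**Step 1: The structure of crowded histories.** In this step, scale all $M_\theta$ so that $M(U)=1$.

Let $U'$ be a nonempty proper subset of $U$. Apply the induction hypothesis to $(U',H\cap N(U'))$. Either $M(H\cap N(U'))>(1-\eta_1)M(U')$, or $M(U')\le K_1/R\le\eta_1$ for large $K_0$. In both cases,

$$M(H\cap N(U'))\ge M(U')-\eta_1.\tag{9}$$

We draw four consequences. The first three use only (9), the bound $\ell\le1-\Delta$, and the induction hypothesis.

*(a) Each $b\in U$ has $M_b\ge\Delta/2$.* This follows from (9) with $U'=U\setminus\{b\}$, and is trivial if $|U|=1$.

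*(b) There are $f_{bg}\ge0$, for $b\in U$ and $g\in H\cap N(b)$, with $\sum_gf_{bg}=\ell M_b$ and $\sum_bf_{bg}=M_g$.* By the supply-demand theorem (Gale, 1957), such a flow exists if the totals agree and $\ell M(U')\le M(H\cap N(U'))$ for all $U'\subseteq U$. For $U'=U$ this is an equality. For nonempty proper $U'$ it follows from (9), because $(1-\ell)M(U')\ge\Delta^2/2\ge\eta_1$.

*(c) The values in $U$ are comparable.* Split $U$ into nonempty sets $U'$ and $U''$, and let $H''=H\setminus N(U')\subseteq N(U'')$. By (9),

$$M(H'')\le M(U'')-\Delta+\eta_1\le(1-\eta_1)M(U'').$$

Apply the induction hypothesis to $(U'',H'')$. With (a) and (3), it gives

$$\min_{U''}V_b\le C\big[Q+\mathcal D(H\cap N(U'))\big]\le C\big[Q+\max_{U'}V_b\big].$$

Order the values and apply this bound between consecutive ones. In unscaled form, and using (3) again, we obtain

$$\mathcal D(H)+M(U)\max_UV_b\le C\big[M(U)v+Q\big].\tag{10}$$

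For $|U|=1$, this is immediate from (3).

*(d) Call $g\in H$ heavy if $M_g\ge c$, for a suitably small $c$. Then each $b\in U$ can imitate a heavy type, and any two members of $U$ are connected in the imitation graph on $U$ and the heavy types.* If $|U|\ge2$, then for every split of $U$, (9) gives

$$M(H\cap N(U')\cap N(U''))\ge1-2\eta_1-\ell\ge\Delta/2.$$

So some heavy type is adjacent to both sides. If $|U|=1$, then (3) and (8) give $v\le C(\ell v+Q)$, and hence $\ell\ge c$ for large $K_0$.

**Step 2: A supermartingale.** Fix $t$ and work on the event $\{\ell_t<\ell^*+2\delta,\ R_t>K_0\}$. Define

$$\tau=\inf\{s\ge t:\ell_s\ge1-\Delta\text{ or }R_s\le K_0\}\wedge(t+T/r_2),\qquad\varphi=\ell-\ell^*+2\delta .$$

Histories in $[t,\tau)$ are crowded. Since $K_0\ge K(\ell^*-\delta)$, they satisfy $\varphi\ge\delta$. The processes $M_\theta$ are continuous, so $\varphi\ge\delta$, $\ell\le1-\Delta$ and (9) still hold at $\tau$. Therefore (a) and (10) hold at $\tau$, even if the values jump there.

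Consider the positive processes

$$Y_b=M_bV_b,\qquad Y_{bg}=(M_b+M_g)V_b\qquad(b\in U,\ g\in H\cap N(b)),$$

and let $\Gamma$ be their geometric mean. On $[t,\tau]$,

$$cM(U)v\le\Gamma\le C[M(U)v+Q].\tag{11}$$

Put $\gamma_b=\xi_b/V_b$. The coefficients of $dX$ in $dY_b/Y_b$ and $dY_{bg}/Y_{bg}$ are

$$y_b=\gamma_b+a_b,\qquad y_{bg}=y_b+\frac{M_g}{M_b+M_g}(a_g-a_b).$$

Let $\bar y$ be the average of all these vectors, and let $\varsigma^2$ be their average squared distance from $\bar y$. Put $\bar a=\sum_UM_ba_b/M(U)$ and $\gamma=\bar y-\bar a$.

For heavy $g\in N(b)$, the formula for $y_{bg}$ gives $|a_g-a_b|\le C\varsigma$. By (d), $|a_b-\bar a|\le C\varsigma$ for all $b\in U$. Since also $u_b(a_g)>0$, we get

$$|\gamma-\gamma_b|\le C\varsigma,\qquad u_b(a_b)\ge-C\varsigma.\tag{12}$$

We compute drifts under the reference probability. For $\theta=b$ or $\theta\in N(b)$, (4) and (5) show that the drift of $M_\theta V_b$ is

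$$M_\theta\big[kV_b-ru_b(a_b)+\xi_b\cdot(a_\theta-a_b)\big]\le M_\theta\big[kV_b-ru_b(a_\theta)\big].$$

Thus each $Y$ has relative drift (drift divided by level) at most $k+C\varsigma r/v$. By Itô's formula, $\Gamma$ has relative $dX$-coefficient $\bar y$ and relative drift at most

$$k+C\varsigma r/v-\varsigma^2/2 .$$

The processes $O_b$, including their jumps, add only a local martingale orthogonal to $X$ and a nonincreasing process, because the geometric mean is concave.

Next, Itô's formula and (b) give

$$d\varphi=\nu\cdot(dX-\bar a\,ds),\qquad\nu=\sum_{g\in H}\frac{M_g}{M(U)}(a_g-\bar a)=\sum_{b,g}f_{bg}(a_g-a_b).$$

Let $\zeta=\nu/\varphi$. Claim 3, applied with (5) and (12), yields $\zeta\cdot\gamma\le C|\zeta|(\varsigma+r/v)$. For $q\in(0,1/2]$, the relative drift of $\Gamma\varphi^q$ is therefore at most

$$k+C\varsigma\frac rv-\frac{\varsigma^2}2+q\,\zeta\cdot\gamma-\frac q4|\zeta|^2\ \le\ k+C\varsigma\frac rv-\frac{\varsigma^2}2+Cq\Big(\varsigma+\frac rv\Big)^2 .$$

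Fix $q$ small enough that the right side is at most $k+C(r/v)^2$. This choice does not depend on $T$, $\delta$ or $K_0$. At crowded histories, $v\ge K_0\varepsilon\ge K_0\sqrt r$. So the relative drift is at most $k+r$ for large $K_0$.

It follows that $e^{-2rs}S_s\Gamma_s\varphi_s^q$ is a nonnegative supermartingale on $[t,\tau]$. Using (11), $R_t>1$ and $\varphi_t<4\delta$, we conclude that

$$\mathbb E_t[\Lambda_{t,\tau}\Gamma_\tau\varphi_\tau^q]\le Ce^{2\chi T}\delta^qM_t(U)v_t.\tag{13}$$

**Step 3: The contradiction.** Before $\tau$ we have $M(H)\le(1-\Delta)M(U)$. Hence (1) gives

$$\mathcal D_t(H)\le(1-\Delta)\mathcal D_t(U)+\mathbb E_t[\Lambda_{t,\tau}\mathcal D_\tau(H)].$$

By (8), $\mathcal D_t(U)\le\mathcal D_t(H)+CQ_t$. Combining these with (3),

$$M_t(U)v_t\le C\,\mathbb E_t[\Lambda_{t,\tau}\mathcal D_\tau(H)]+CQ_t.\tag{14}$$

We bound the expectation on three events that cover all cases.

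- If $\tau=t+T/r_2$, the contribution is at most $e^{-T}\mathcal D_t(H)$, because $S$ is nonincreasing. By (10), this is at most $Ce^{-T}M_t(U)v_t$.
- If $R_\tau\le K_0$, then (10) gives $\mathcal D_\tau(H)\le CK_0Q_\tau$. By (1), $\Lambda_{t,s}Q_s$ is a supermartingale. The contribution is at most $CK_0Q_t$.
- If $\ell_\tau=1-\Delta$ and $R_\tau>K_0$, then $\varphi_\tau\ge\Delta$, and $\mathcal D_\tau(H)\le C\Gamma_\tau$ by (10) and (11). By (13), the contribution is at most $Ce^{2\chi T}\delta^qM_t(U)v_t$.

Thus (14) becomes

$$R_t\le C\big(e^{-T}+e^{2\chi T}\delta^q\big)R_t+CK_0 .$$

Choose $T$ and then $\delta$ so that the coefficient of $R_t$ on the right is at most $1/2$. For each $t$, almost surely, $\ell_t<\ell^*+2\delta$ then implies $R_t\le CK_0$. By right-continuity, this holds for all $t$ simultaneously. So $\ell^*+\delta$ is controlled, a contradiction. ∎

#### A.1.3 The upper bound

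For $H\subseteq G$, define

$$W^*_H(m)=\max_{H'\subseteq H}J_{H'}(m)\ge0,\qquad z^H_t=\varepsilon+\sum_{g\in G\setminus H}m_{g,t}D_{g,t}.$$

The thresholds $\delta$ below do not depend on the profile, the weights or the rates.

**Claim 4.** *For all $\eta,x\in(0,1)$ there is $\delta>0$ such that, if $z^H_t\le\delta$ and $D_{g,t}\ge x$ for all $g\in H$, then $W^*_H(m_t)\le J_H(m_t)+\eta$.*

*Proof.* Take $H'\subseteq H$ and let $U=I(H)\setminus I(H')$. Since $H\cap N(U)\subseteq H\setminus H'$,

$$J_{H'}(m_t)-J_H(m_t)\le m_t(U)-m_t(H\cap N(U)).$$

We may assume that $U$ is nonempty. By (3), $V_{b,t}\ge cx$ on $U$. Lemma 2 shows that either $m_t(H\cap N(U))>(1-\eta)m_t(U)$ or $m_t(U)\le K\delta/(cx)$. For small $\delta$, the displayed difference is at most $\eta$ in both cases. ∎

**Lemma 3.** *For each $H\subseteq G$ and $\eta\in(0,1)$, there is $\delta>0$ such that $z^H_t\le\delta$ implies $W_t\le W^*_H(m_t)+\eta$.*

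*Proof.* We use induction on $|H|$. For $H=\emptyset$, we have $W_t\le z^H_t$. For nonempty $H$, it suffices to prove the bound with $5\eta$ in place of $\eta$.

Let $\delta_1<1$ work for all proper subsets of $H$ with tolerance $\eta$, and put $x=\delta_1/2$. Let $\delta_2\le x$ be given by Claim 4, and put $\delta=\eta\delta_2$. Applying the induction hypothesis to $H\setminus\{g\}$ shows that

$$z^H_s\le\delta_2\ \text{ and }\ \min_{g\in H}D_{g,s}\le x\quad\Longrightarrow\quad W_s\le W^*_H(m_s)+\eta.\tag{15}$$

Suppose $z^H_t\le\delta$. By (15), we may assume $\min_HD_{g,t}>x$. Let $\tau$ be the first time after $t$ at which $\min_HD_g\le x$ or $z^H\ge\delta_2$, truncated at $t+r_2^{-1}\log(1/\eta)$. Write $J_s=J_H(m_s)$. Claim 4 and the continuity of $m_s$ give

$$0\le W^*_H(m_s)\le J_s+\eta\quad\text{on }[t,\tau].\tag{16}$$

Let $\bar{\mathbb E}$ be expectation under the mixture $\sum_\theta m_\theta\mathbb P^\theta$. Under this mixture, $J_s$ is a bounded martingale and $\Lambda_{t,s}z^H_s$ is a supermartingale. Use (1), drop the bad types outside $I(H)$ from the flow payoff, and bound the flow from good types outside $H$ by $z^H_t\le\eta$. This gives

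$$W_t\le\eta+\bar{\mathbb E}_t\Big[\int_t^\tau r_2\Lambda_{t,s}J_s\,ds+\Lambda_{t,\tau}W_\tau\Big].$$

If (15) applies at $\tau$, then $W_\tau\le J_\tau+2\eta$. Otherwise we use $W_\tau\le1\le J_\tau+\eta+1$. In that case, either $\tau$ is the truncation time and $\Lambda_{t,\tau}\le\eta$, or $z^H_\tau\ge\delta_2$. For the latter event,

$$\bar{\mathbb E}_t[\Lambda_{t,\tau};\,z^H_\tau\ge\delta_2]\le z^H_t/\delta_2\le\eta.$$

Therefore

$$W_t\le4\eta+\bar{\mathbb E}_t\Big[\int_t^\tau r_2\Lambda_{t,s}(J_s+\eta)\,ds+\Lambda_{t,\tau}(J_\tau+\eta)\Big].$$

By (16), replacing $\Lambda_{t,s}$ by $e^{-r_2(s-t)}$ can only raise the expectation. It then equals $J_t+\eta$, by optional sampling. Hence $W_t\le W^*_H(m_t)+5\eta$. Halving $\delta$ and using right-continuity gives the implication for all $t$ simultaneously. ∎

**Proof of Theorem 1.** Since $z^G=\varepsilon$, Lemma 3 with $H=G$ gives the upper bound in part 1. Lemma 1 gives the lower bound.

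For part 2, choose for each equilibrium any time-zero realization outside the exceptional null sets. Pass to any subsequence along which all $D_{\theta,0}$ converge. Let $H=\{g:\lim D_{g,0}>0\}$, so that $z^H_0\to0$. Part 1, Lemma 3 and Claim 4 give

$$W^*(m)=\lim W_0\le W^*_H(m)=J_H(m).$$

Thus $H=H^*$. For $b\in I(H^*)$, (3) gives $\lim D_{b,0}>0$. For every other bad type, (8) with $U=\{b\}$ gives $\lim D_{b,0}=0$. Since the realizations and the subsequence were arbitrary, part 2 follows. ∎

### A.2 The Audit: Proof of Theorem 2

Let the good type choose Safe and the bad type choose Risky. After outcomes 0, 1 and 2, the ratio of bad weight to good weight is, respectively,

$$\frac{1-4\eta}{2\eta}>1,\qquad\frac34,\qquad\frac{\eta}{2(1-3\eta)}\le\frac1{14}.$$

After outcomes 0 and 1, both types play $a=0$ forever and the principal ignores the signal. She stops at the first opportunity after outcome 0, and never stops after outcome 1. These are continuation equilibria. Each type earns $\rho=r/(r+\lambda)$ in the first and $1$ in the second.

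After outcome 2, the good type plays $a=1$. The bad type and the principal play the Markov equilibrium of EGMSW, with their parameters $\mu=1$, $u=\eta$ and $c=1-\eta$. By their Theorem 1, the bad type uses a Lipschitz function $\alpha$ of the posterior, and the principal stops when the probability of the bad type exceeds a cutoff. By their Theorem 4, if the initial bad weight is below the good weight, the bad type's value $V_b$ tends to $u$ as $r\to0$.

The good type's strategy is also optimal. If he plays $a$, the log odds $x$ of the bad type follow

$$dx=\big[\tfrac12(1-\alpha(x)^2)-(1-\alpha(x))a\big]dt-(1-\alpha(x))\,dZ .$$

The coefficients are Lipschitz in $x$, and the drift is nonincreasing in $a$. By the comparison theorem for one-dimensional stochastic differential equations, $a=1$ minimizes $x$ pathwise and so maximizes his tenure. Moreover, the principal earns at least her payoff from never stopping, which forces $D_g\ge13/14$.

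At the audit, the good type's gain from Safe over Risky is

$$(1-4\eta)D_g-\eta-(1-5\eta)\rho,$$

which is positive for small $r$. The bad type's gain from Risky over Safe is

$$(1-5\eta)\rho+\eta-(1-4\eta)V_b\ \longrightarrow\ 4\eta^2>0 .$$

So the profile is an equilibrium for small $r$. Outcomes 1 and 2 together contribute at least $\frac23(1-\eta)-\frac43\eta=\frac23-2\eta$ to the principal's payoff. Outcome 0 costs her at most $\rho$. ∎

### A.3 Existence: Toward a Proof of Proposition 1

Public correlation is a standard way to obtain existence in games with continuous histories (Harris, Reny and Robson, 1995). We model it with martingale measures (El Karoui and Méléard, 1990).

Let $\mathcal Y=\prod_\theta A_\theta$. An *instantaneous public lottery* is a predictable probability $\kappa_t(dy)$ on $\mathcal Y$. The interpretation is that a label $y$ is publicly drawn at each instant, before the agent acts. Under the reference probability, the signal is an $\mathbb R^d$-valued martingale measure $X(dt,dy)$. The integrals $X(f)=\iint f\cdot X(dt,dy)$ are continuous local martingales, with covariations $\iint f\cdot f'\,\kappa_t(dy)\,dt$.

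A strategy of type $\theta$ is now a predictable function $a(t,y)\in A_\theta$. Its flow payoff is $\int u_\theta(a)\,d\kappa_t$, and its likelihood is the stochastic exponential of $X(a)$. Section 2 is the case in which $\kappa_t$ is a point mass.

Appendix A.1 applies to this model when inner products and norms are read in $L^2(\kappa_t;\mathbb R^d)$. Only two points need comment.

- The test in Claim 2 uses the total signal $X([0,t]\times\mathcal Y)$. Its drift $\int a\,d\kappa_t$ lies in $A_\theta$, and the flow payoff is at most $u_\theta(\int a\,d\kappa_t)$ by concavity.
- Condition (5) holds for almost every $y$. We apply Claim 3 for each $y$ and integrate, using the Cauchy–Schwarz inequality.

**Proof of Proposition 1.**

**Step 1: Discrete games.** Consider periods of length $h=1/n$ up to time $n$. Action $a$ produces the signal $x\in\{-1,1\}^d$ with probability $2^{-d}(1+\sqrt h\,a\cdot x)$, which is positive for large $n$. Payoffs are the Riemann sums of those in Section 2.

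Describe the principal's strategy by $S$, with $e^{-\lambda h}S_t\le S_{t+h}\le S_t$ and $S_{t+h}$ chosen at $t$. Describe type $\theta$'s strategy by $(L_t,L_ta_t)$, with

$$L_{t+h}=L_t+\sqrt h\,(L_ta_t)\cdot x_t,\qquad L_ta_t\in L_tA_\theta .$$

In these variables, strategy sets are compact, convex and finite-dimensional. Each payoff is continuous, and concave in the player's own strategy, because $Lu_\theta(a)$ is concave in $(L,La)$. Such a game has an equilibrium (Debreu, 1952). Let $y^n_t\in\mathcal Y$ be its action profile and $S^n$ its survival process.

**Step 2: A limit.** Choose a countable rational vector space $\mathcal F$ dense in $C(\mathcal Y;\mathbb R^d)$. Let it contain the maps $y\mapsto y_\theta$ and a dense subset of each $C(\mathcal Y;A_\theta)$. Under uniformly distributed signals, the processes

$$X^n_t(f)=\sum_{s+h\le t}\sqrt h\,f(y^n_s)\cdot x_s\qquad(f\in\mathcal F)$$

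are martingales. Their jumps are $O(\sqrt h)$, and their predictable covariations are $\int_0^t(f\cdot f')(y^n_s)\,ds+O(h)$. Together with $S^n$ and the measures $\delta_{y^n_t}(dy)\,dt$, they are tight, with continuous limits.

Take a weak limit, with the usual augmentation of the filtration it generates. Write the limiting measure as $\kappa_t(dy)\,dt$. Fourth moments are bounded on bounded intervals, so the martingale property and the covariations pass to the limit. By isometry, the processes $X(f)$ extend to a martingale measure as above. The limit $S$ is Lipschitz with $-\lambda S\le\dot S\le0$, so it comes from a strategy $\beta$. Set $a_\theta(t,y)=y_\theta$.

**Step 3: Optimality.** Call an agent's strategy *simple* if, on each of finitely many deterministic intervals, it uses one of finitely many functions in $\mathcal F\cap C(\mathcal Y;A_\theta)$. The function must be selected by earlier events that are continuity sets of the limit law. The candidate strategy $y\mapsto y_\theta$ is simple.

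A simple strategy can be played in the $n$th game, by evaluating it along that game's public history and at $y^n_t$. Its log likelihood is

$$\sum\sqrt h\,a_s\cdot x_s-\tfrac12\int|a_s|^2ds+o(1)$$

in probability. This follows from Taylor's formula, since $\sum h[(a_s\cdot x_s)^2-|a_s|^2]$ is a martingale with variance $O(h)$ on bounded intervals. Likelihoods are bounded in $L^2$ on bounded intervals, and discounting controls the tails. Hence the strategy's payoff converges to its payoff in the limit game. The same holds for the principal's equilibrium payoff and for her simple, piecewise constant deviations.

No simple deviation is therefore profitable in the limit. On bounded intervals, simple strategies are dense among all strategies in $L^2(\mathbb P\otimes\kappa_t(dy)\,dt)$, and payoffs are continuous under this convergence. So no deviation is profitable. ∎

The proof also shows that every limit point of equilibrium payoffs of these discrete games is an equilibrium payoff in continuous time. Theorem 1 therefore describes the principal's payoff in the discrete games as well, when first the period length and then $\varepsilon$ tend to zero.
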